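\documentclass[11pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}
\nc{\BunPbw}{{\widetilde{\Bun}_P}}
\nc{\IC}{\on{IC}}
\nc{\Loc}{\on{Loc}}
\nc{\Sym}{\on{Sym}}
\nc{\Maps}{\on{Maps}}
\nc{\tr}{\on{tr}}
\nc{\GUb}{\overline{G/U}}
\nc{\Mb}{\overline{M}}
\nc{\Ql}{\overline{\mathbb Q}_\ell}
\nc{\Fq}{{\mathbb F}_q}
\nc{\DD}{{\mathbb D}}
\nc{\Gm}{{\mathbb G}_m}
\nc{\Aone}{{\mathbb A}^1}
\nc{\cF}{{\mathcal F}}
\nc{\cI}{{\mathcal I}}
\nc{\cK}{{\mathcal K}}
\nc{\cM}{{\mathcal M}}
\nc{\cO}{{\mathcal O}}
\nc{\cS}{{\mathcal S}}
\nc{\cV}{{\mathcal V}}
\nc{\cY}{{\mathcal Y}}
\nc{\cZ}{{\mathcal Z}}
\nc{\fA}{{\mathfrak A}}
\nc{\fP}{{\mathfrak P}}
\nc{\fq}{{\mathfrak q}}
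\nc{\fu}{{\mathfrak u}}
\nc{\uch}{\check{\mathfrak u}}
\nc{\sL}{{\mathsf L}}
\nc{\Lpos}{\Lambda^{\on{pos}}_{G,P}}

\begin{document}

\title[Drinfeld's compactification and the Gindikin--Karpelevich formula]
{Intersection cohomology of Drinfeld's compactification
via the Gindikin--Karpelevich formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\ssec{}
Let $P$ be a parabolic subgroup of a reductive group $G$, with Levi factor $M$.
Braverman, Finkelberg, Gaitsgory and Mirkovi\'c computed the intersection
cohomology sheaf of Drinfeld's compactification $\BunPbw$ of the stack of
$P$-bundles on a curve \cite[Theorem 1.12]{BFGM}. Along each stratum it is
obtained by applying the geometric Satake functor of $M$ to
$\bigoplus_n\Sym^n(\uch)[2n](n)$, where $\uch$ is the nilradical of the dual
parabolic.

We give a simpler proof of this theorem. We obtain it for every $P$, as an
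isomorphism of complexes on the whole stratum, defined over $\Fq$. The same
argument gives the finer statement \cite[Corollary 4.7]{BFGM}, in which the
points of degeneration may collide.

\ssec{The argument}
Let $A$ be the restriction of the IC sheaf to a stratum. The stratum has a
transversal slice which is a cone. Hence the trace function of the Verdier dual
$\DD A$ is the sum of the trace function of the IC sheaf over the slice. This sum
is a product of local intertwining integrals. By the Gindikin--Karpelevich
formula, each of them multiplies Satake transforms by
$$\frac{\det(1-q^{-1}\chi\,|\,\uch)}{\det(1-\chi\,|\,\uch)}.$$
The expected answer has Satake transform $\det(1-q^{-1}\chi\,|\,\uch)^{-1}$, and
its dual has Satake transform $\det(1-\chi\,|\,\uch)^{-1}$. So it solves the same
equation as $A$. The solution is unique, since the constituents of $A$ have
negative weights and those of $\DD A$ have positive weights.

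This determines $A$ in the Grothendieck group. The complex itself is then
determined too: the hard Lefschetz theorem splits it into perverse sheaves, and
their constituents have distinct supports.

\ssec{Earlier proofs}
The case of a Borel subgroup on ${\mathbb P}^1$ is due to \cite{FFKM}. The proof
in \cite{BFGM} is an induction based on the factorization of Zastava spaces. It
requires the dimensions and components of intersections of semi-infinite orbits,
found by comparing the Satake equivalences for $G$ and $M$, and the exactness of
convolution with non-equivariant perverse sheaves. Separate arguments then rule
out monodromy on configuration spaces and descend the result to $\Fq$.

A second approach compares the IC sheaf with a semi-infinite sheaf on the affine
Grassmannian of $G$. It was developed over the Ran space by Gaitsgory
\cite[Sect.~3.9]{Ga} for $P=B$ and by Dhillon and Lysenko \cite{DL} in general;
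see also \cite{FH}. Achar, Dhillon and Riche \cite{ADR} avoid the Ran space and
find the dimensions of the stalks for $P=B$, also with modular coefficients. The
isomorphisms of \cite{Ga,DL} are canonical. Ours, like those of \cite{BFGM}, are
not claimed to be.

The proof below uses neither the factorization isomorphisms of Zastava spaces nor
any geometry of the affine Grassmannian of $G$. The dual Lie algebra enters through
one integral, which reduces to $SL_2$ in a few lines. Monodromy needs no separate
treatment, since traces detect it. The Satake equivalence is used only for $M$,
where it already occurs in the statement. For $P=B$ it is not needed at all.

\ssec{Sources}
Determining IC stalks from duality and weights is the method of Kazhdan and
Lusztig \cite{KL}. The Zastava spaces, their contraction, the smoothness criterion
of Sect.~\ref{positive} and the sheaves of Sect.~\ref{candidate} come from
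\cite{FFKM,BFGM}; we prove what we need about them. Modifications at an auxiliary
point are used in \cite{BG} to show that sheaves are constant along strata.

The work closest to ours is that of Braverman, Finkelberg and Kazhdan \cite{BFK}.
For $P=B$ they deduce the Gindikin--Karpelevich formula from the known IC stalks
and costalks. We reverse their computation: the formula alone determines both.
The monoid $\Mb$ and the measure $\xi$ of Sect.~\ref{GK} were studied by Wang
\cite{W1,W2}, and related computations for spherical varieties appear in
\cite{SW}. The relation between cones and hard Lefschetz is classical; for its use
in splitting complexes over a finite field, compare \cite{CHL}.

\ssec{Notation}
Let $k=\Fq$, and let $X$ be a smooth projective geometrically connected curve over
$k$. The group $G$ is split, connected and reductive, and $[G,G]$ is simply
connected. Fix $T\subset B\subset P=MU$, and let $P^-=MU^-$ be the opposite
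parabolic. Write $\fu,\fu^-$ for the Lie algebras of $U,U^-$. Coroots are denoted
$\alpha$ and roots $\check\alpha$. The sum $\gamma$ of the coroots of $U$ is a
central cocharacter of $M$ and pairs positively with the roots of $U$.

Let $\Lambda_{G,P}$ be the cocharacter lattice of $M/[M,M]$. It is ordered by the
submonoid $\Lpos$ generated by the positive coroots. Put
$$d(\theta)=\langle\theta,2\check\rho_G-2\check\rho_M\rangle,\qquad b=\dim\Bun_M.$$
For an $\check M$-module $V$, let $V_\theta$ be the summand on which
$Z(\check M)$ acts by $\theta\in\Lambda_{G,P}$. The weights of $\uch$ are the
coroots of $U$, and each nonzero $\uch_\theta$ is irreducible \cite{ABS}.

We use $\Ql$-sheaves on stacks as in \cite{LO}. Truncations and the functors $h^i$
are perverse. We write $\{n\}$ for $[n](\frac n2)$. IC sheaves are pure of weight
$0$, and we set $\cI_Y=\IC_Y\{-\dim Y\}$. This complex is generically the constant
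sheaf, and its formation commutes with smooth pullback. The letter $k'$ denotes a
finite extension of $k$, and $\tr(K)$ is the trace function of $K$ on $k'$-points.

\section{Drinfeld's compactification}

\ssec{}
The affine variety $\GUb=\on{Spec}k[G]^U$ contains $G/U$ as a dense open subset.
Its points are the systems of maps $\cV^U\to\cV$, for $\cV\in\on{Rep}(G)$, that
satisfy the Pl\"ucker relations. Let $\Mb$ be the closure of $M$ in $\GUb$.

For $a\in\Gm$ let $c_a$ be conjugation by $\gamma(a)^{-1}$. On $P^-$ this extends
to an action of the multiplicative monoid $\Aone$, and $c_0$ is the projection to
$M$. Since $k[G]^U$ is a graded subalgebra of $k[U^-\times M]$, the action on
$\GUb$ extends as well. Thus $\varpi=c_0$ is a retraction $\GUb\to\Mb$, given on
the open cell by $umU\mapsto m$.

Choose a highest weight matrix coefficient $h\in k[G]^{U^-\times U}$ whose
non-vanishing locus is $U^-MU$. It restricts to a character of $M$. We have
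$h=h\circ\varpi$ and $k[G]^U[h^{-1}]=k[U^-\times M]$, so
\begin{equation}\label{cell}
\varpi^{-1}(M)=\{h\neq0\}=U^-\times M.
\end{equation}

\ssec{}\label{local}
Let $\cO=k'[[t]]$ and $\cK=k'((t))$. The image of $m\in M(\cK)$ in $M/[M,M]$ has a
valuation $\deg m\in\Lambda_{G,P}$. Call $m$ \emph{integral} if it lies in
$\Mb(\cO)$, that is, if it acts on every $\cV^U$ by an integral matrix. Integral
elements have degree in $\Lpos$. By \eqref{cell}, those of a given degree form a
compact set, which is $M(\cO)$ in degree $0$. If $\alpha$ is a coroot of $U$, then
$t^\alpha$ is integral, because the weights of $\cV^U$ are non-negative on
$\alpha$.

For $g\in G(\cK)$, the Iwasawa decomposition $g\in G(\cO)\,\mu(g)\,U(\cK)$ defines
$\mu(g)\in M(\cO)\backslash M(\cK)$. We have $\mu(gm)=\mu(g)m$ for $m\in M(\cK)$.
The point $gU$ lies in $\GUb(\cO)$ if and only if $\mu(g)$ is integral.

\ssec{}\label{stacks}
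Consider the following four stacks of maps. The symbol $\circ$ means that the
generic point of $X$ must land in the \emph{open part} of the target, which is
given by the open subset in the right-hand column:
\begin{align*}
\BunPbw&=\Maps^\circ(X,\;G\backslash\GUb/M), && G/U;\\
\cZ&=\Maps^\circ(X,\;P^-\backslash\GUb/M), && U^-\times M;\\
\cS&=\Maps^\circ(X,\;P\backslash\Mb/M), && M;\\
\cM&=\Maps^\circ(X,\;M\backslash\Mb/M), && M.
\end{align*}
The inclusions give a commutative square
\begin{equation}\label{square}
\begin{CD}
\cM @>{s}>> \cZ\\
@V{\sigma}VV @VV{f}V\\
\cS @>{i}>> \BunPbw.
\end{CD}
\end{equation}
The map $\varpi$ induces a retraction $\pi:\cZ\to\cM$ of $s$, and $P\to M$ induces
a retraction $\fq:\cS\to\cM$ of $\sigma$.

A point of $\cM$ is a generic isomorphism $\beta:\cF_M\dashrightarrow\cF'_M$ of
$M$-bundles whose \emph{position} $m_v\in M(\cO_v)\backslash M(\cK_v)/M(\cO_v)$ at
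each closed point $v$ is integral. We map $\cM$ to $\Bun_M$ by $\cF'_M$, so that
$\cS=\Bun_P\times_{\Bun_M}\cM$. The divisor $\sum_v\deg(m_v)\,v$ is a point of the
space $X^\theta$ of $\Lpos$-valued divisors of some degree $\theta$. This splits
$\cM,\cS,\cZ$ into open and closed parts $\cM^\theta,\cS^\theta,\cZ^\theta$, and
$\cM^0=\Bun_M$.

The following foundational facts underlie the statement of the theorem; see
\cite[Sects.~1.3 and 6.2]{BG}. The stack $\BunPbw$ is algebraic and locally of
finite type, and $\Bun_P$ is open and dense in it. The map
$\cM^\theta\to X^\theta\times\Bun_M$ is schematic of finite type. The map $i$
identifies the $\cS^\theta$ with locally closed substacks that partition
$\BunPbw$.

Explicitly, suppose that a $k'$-point of $\BunPbw$ is given at each $v$ by $g_vU$,
with $g_v\in G(\cK_v)$. Saturating its generic $P$-reduction gives the
corresponding point of $\cS$, and the positions of that point are the $\mu(g_v)$.
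Up to nilpotents, $\cM^\theta$, $\cS^\theta$, $\cZ^\theta$ are the stacks
$\on{Mod}^{+,\theta}_{\Bun_M}$, ${}_\theta\BunPbw$, $Z^\theta_{\Bun_M}$ of
\cite{BFGM}. By Riemann--Roch,
\begin{equation}\label{dim}
\dim\BunPbw=\dim\Bun_P+d(\theta)\quad\text{along }\cS^\theta,
\end{equation}
where $\Bun_P$ refers to the first factor of $\cS^\theta$.

\ssec{}\label{satake}
We recall the geometric Satake functor for $M$; see \cite{MV}, and \cite{Laf,Zh}
for finite ground fields. It sends the irreducible $\check M$-module of highest
weight $\nu$ to the IC sheaf of the closure of the orbit of $t^\nu$. We denote it
by $\Loc$. If the weights of $V$ lie in the coroot lattice of $G$, set
$$\sL(V)=\bigoplus_\theta\Loc(V_\theta)\{-d(\theta)\}.$$
For irreducible $V$, this is the constant sheaf on the open orbit, with a shift
congruent modulo $2$ to $\langle\nu,2\check\rho_G\rangle$. The shift is therefore
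even, and no parity signs occur in what follows.

Consider the stack of modifications of $M$-bundles at points $x_1,\dots,x_n$. It
carries the fusion product $\sL(V_1,\dots,V_n)$, which has two properties.
\begin{enumerate}
\item[(F1)] On the locus where the $x_j$ coincide in prescribed groups, it is the
external product over these groups $J$ of the $\sL(\bigotimes_{j\in J}V_j)$. This
is compatible with permutations.
\item[(F2)] If $V_j$ is irreducible with central character $\theta_j$, then
$\sL(V_1,\dots,V_n)\{n+b+\sum d(\theta_j)\}$ is the IC sheaf of its support.
\end{enumerate}

\ssec{}
Let $\fA$ be an unordered decomposition $\theta=\theta_1+\dots+\theta_r$ into
nonzero elements of $\Lpos$. Let $\cM^\fA$ and $\cS^\fA$ be the base changes of
$\cM^\theta$ and $\cS^\theta$ to the space of unordered configurations of $r$
distinct points labelled by the $\theta_j$. The external product of the
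$\sL(V_{\theta_j})$ descends from ordered configurations to a complex $\sL^\fA(V)$
on $\cM^\fA$. We can now state the main theorem.

\begin{thm}\label{main}
The $*$-restriction of $\IC_{\BunPbw}$ to $\cS^\fA$ is isomorphic over $\Fq$ to
$$\fq^*\sL^\fA\Big(\bigoplus_{n\geq0}\Sym^n(\uch)[2n](n)\Big)\{\dim\BunPbw\}.$$
\end{thm}

By \eqref{dim}, the functor $\fq^*\sL^\fA(-)\{\dim\BunPbw\}$ is
$\Loc^\fA_{\Bun_P,X}(-)\{-r\}$ in the notation of \cite{BFGM}. So this is
\cite[Theorem 1.12]{BFGM}.

\ssec{}\label{candidate}
We shall prove a version in which the points may collide. Take a sequence
$(\eta_1,\dots,\eta_n)$ with sum $\theta$ and with all $\uch_{\eta_j}\neq0$. By
(F1) and Sect.~\ref{local}, the support of
$\sL(\uch_{\eta_1},\dots,\uch_{\eta_n})$ consists of integral modifications with
divisor $\sum\eta_jx_j$. So this complex lives on $X^n\times_{X^\theta}\cM^\theta$,
which is finite over $\cM^\theta$.

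Push it forward to $\cM^\theta$, sum over all such sequences, and take invariants
under the symmetric group $\Sigma_n$. Call the result $C_n$. On each $\cM^\theta$
only finitely many $C_n$ are nonzero, and $C_0$ is the constant sheaf on $\cM^0$.
Put $E_n=C_n\{n+b+d(\theta)\}$.

\begin{lem}\label{Cn}
\leavevmode
\begin{enumerate}
\item For $e=0,1$, the restriction of $\bigoplus_nC_n\{2en\}$ to $\cM^\fA$ is
$\sL^\fA(\bigoplus_n\Sym^n(\uch)\{2en\})$.
\item Over each connected component of $\Bun_M$, the complex $E_n$ is the direct
sum of the IC sheaves of pairwise distinct irreducible closed substacks, each of
which dominates that component. They are indexed by the multisets
$\fP=\{\eta_1,\dots,\eta_n\}$ as above. In particular, $E_n$ is perverse, self-dual
and pure of weight $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Order the points of the configuration as $y_1,\dots,y_r$. After this base
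change, the reduced fiber product with $X^n$ is a disjoint union of sections, one
for each way of distributing the $x_j$ among the $y_l$ with the correct total
labels. By (F1), the sum of the direct images is the sum, over all maps
$\{1,\dots,n\}\to\{1,\dots,r\}$, of $\boxtimes_l\,\sL((\uch^{\otimes n_l})_{\theta_l})$,
where $n_l$ is the size of the fiber over $l$. Its $\Sigma_n$-invariants are
$$\bigoplus_{n_1+\dots+n_r=n}\boxtimes_l\,\sL(\Sym^{n_l}(\uch)_{\theta_l}).$$
This identification is compatible with reordering the $y_l$.

(2) The summand for $\fP$ is the $\Gamma$-invariant part of the direct image for
one ordering of $\fP$, where $\Gamma\subset\Sigma_n$ is the stabilizer of the
ordering. Finite direct images and invariants commute with intermediate extension.
By (F2), we may therefore restrict to distinct $x_j$ and to the open orbits. There
the sheaf is constant with trivial $\Gamma$-action, and the map onto the image is
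the quotient by $\Gamma$ followed by a radicial map. So the summand is the IC
sheaf of the image. The divisor of the generic point of the image recovers $\fP$.
\end{proof}

By Lemma~\ref{Cn}(1), Theorem~\ref{main} follows from the next statement. By
Lemma~\ref{Cn}(2), that statement is \cite[Corollary 4.7]{BFGM}, as corrected in
the erratum.

\begin{thm}\label{strong}
There is an isomorphism $i^*\cI_{\BunPbw}\simeq\fq^*\bigoplus_nC_n\{2n\}$ over
$\Fq$.
\end{thm}

\section{Zastava spaces and their relation with $\BunPbw$}

\ssec{}\label{positive}
Call an $M$-bundle $\cF'_M$ \emph{positive} if
$H^1(X,\fu_{\cF'_M})=H^0(X,\fu^-_{\cF'_M})=0$. This is an open condition. The
groups $U$ and $U^-$ have $M$-stable central filtrations whose subquotients are
the $\gamma$-weight spaces of $\fu$ and $\fu^-$. Over the positive locus we
therefore have the following.
\begin{enumerate}
\item[(a)] \emph{The map $f$ is smooth.} Indeed, $\cZ$ is open in
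$\Bun_{P^-}\times_{\Bun_G}\BunPbw$. The map $\Bun_{P^-}\to\Bun_G$ is smooth, since
$H^1$ of the bundle associated with ${\mathfrak g}/{\mathfrak p}^-$ vanishes.
\item[(b)] \emph{The geometric fibers of $\fq$ are classifying stacks of connected
unipotent groups.} Indeed, $H^1(X,U_{\cF'_M})$ is trivial, and $H^0(X,U_{\cF'_M})$
is an iterated extension of vector groups.
\item[(c)] \emph{The map $\pi$ is affine of finite type.} Indeed,
$\Bun_{P^-}\to\Bun_M$ is a tower of torsors under vector bundles, so it is affine.
It remains to consider $\cZ\to\Bun_{P^-}\times_{\Bun_M}\cM$. If the conditions
$\circ$ are dropped, both sides classify sections of affine $X$-schemes, so both
are affine of finite type over $\Bun_{P^-}\times\Bun_M$. By \eqref{cell}, the
condition $\circ$ on the source is pulled back from the target.
\end{enumerate}

The next lemma moves any point into the positive locus. Work over $\bar k$ and fix
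$y\in X(\bar k)$, with local coordinate $t$. For each of the four stacks $\cY$ in
\eqref{square}, let $\cY_y$ be the open substack of maps that send $y$ into the
open part of the target. As $y$ varies, the $\cY_y$ cover $\cY$.

\begin{lem}\label{twist}
There are maps $\tau:\cY_y\to\cY_y$ that change nothing away from $y$ and commute
with $s,\sigma,f,i,\pi,\fq$. For $\cY=\BunPbw$ and $\cS$ they are smooth
fibrations in affine spaces. For $\cY=\cZ$ and $\cM$ they are automorphisms. For
each $m\in\cM_y$, the point $\tau^N(m)$ is positive for $N\gg0$.
\end{lem}

\begin{proof}
The open part of the target is the classifying stack of $H$, where $H=P$ for
$\BunPbw$ and $\cS$, and $H=M$ for $\cZ$ and $\cM$. So a point of $\cY_y$ gives an
$H$-bundle on the formal disc at $y$. Its trivializations form an $H[[t]]$-torsor
over $\cY_y$, and $H((t))$ acts on the total space by regluing.

Since $\gamma(t)H[[t]]\gamma(t)^{-1}\subset H[[t]]$, the action of $\gamma(t)$
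descends to a map $\tau:\cY_y\to\cY_y$. It is a fibration with fiber
$H[[t]]/\gamma(t)H[[t]]\gamma(t)^{-1}$. This is an affine space for $H=P$ and a
point for $H=M$. On the open parts, the six maps are induced by $M\to P$, by
$P\to M$ or by an identity, so they commute with $\tau$.

Finally, $\tau$ tensors the summand of $\gamma$-weight $n$ in $\fu_{\cF'_M}$ or
$\fu^-_{\cF'_M}$ by $\cO_X(ny)$. This gives the last assertion.
\end{proof}

\begin{prop}\label{model}
\leavevmode
\begin{enumerate}
\item The map $\pi$ is affine of finite type. The monoid $\Aone$ acts on $\cZ$
over $\cM$, and $0$ acts by $s\circ\pi$.
\item The substack $f^{-1}(\Bun_P)$ is smooth and dense in $\cZ$. We have
$\dim\cZ^\theta=b+d(\theta)$ and $f^*\cI_{\BunPbw}\simeq\cI_\cZ$.
\item There is an isomorphism $i^*\cI_{\BunPbw}\simeq\fq^*s^*\cI_\cZ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first assertion is local on $\cM$, so it follows from (c) and
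Lemma~\ref{twist}. The action is induced by the compatible actions $c_a$ on $P^-$
and $\GUb$.

(2) Near any point of $\cZ_y$, the map $\tau^N\circ f=f\circ\tau^N$ is smooth for
$N\gg0$, by (a). The smooth map $\tau$ preserves $\cI_{\BunPbw}$, and it preserves
$\Bun_P$ and its complement. So $f^{-1}(\Bun_P)$ is smooth and dense, and
$f^*\cI_{\BunPbw}$ is, up to a shift, the intermediate extension of its
restriction to $f^{-1}(\Bun_P)$. These properties can be checked locally and over
$\bar k$, and that restriction is the constant sheaf over $k$. The dimension can
be computed on the positive locus, where it is
$$\dim\Bun_{P^-}+\dim\BunPbw-\dim\Bun_G
=b+\deg\fu_{\cF'_M}-\deg\fu_{\cF_M}=b+d(\theta).$$

(3) Put $K=i^*\cI_{\BunPbw}$, so that $\tau^*K\simeq K$. Let $m\in\cM_y(\bar k)$
and $N\gg0$. By (b), $\tau^N$ makes $\fq^{-1}(m)$ an iterated affine space
fibration over the classifying stack of a connected unipotent group. Every complex
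on such a classifying stack is constant. Hence $\fq^{-1}(m)$ is acyclic and $K$ is
constant on it.

Since $\fq$ is smooth, base change shows that the unit $K\to\fq^!\fq_!K$ is an
isomorphism. Thus $K\simeq\fq^*K'$ for some $K'$. By (2),
$K'\simeq\sigma^*K=s^*f^*\cI_{\BunPbw}\simeq s^*\cI_\cZ$.
\end{proof}

\ssec{}
It remains to list the points in the fibers of $\pi$. Let $m\in\cM^\theta(k')$.
Trivialize its two bundles over each $\cO_v$, which is possible by Lang's theorem.
The positions then become elements $m_v\in M(\cK_v)$.

\begin{lem}\label{fiber}
The $k'$-points $z$ of $\pi^{-1}(m)$ correspond bijectively to the collections
$$(u_v)\in\prod_vU^-(\cO_v)\backslash U^-(\cK_v)$$
for which every $\mu(u_v)m_v$ is integral. The positions of $f(z)$ are the
$\mu(u_v)m_v$. The trivial collection corresponds to $s(m)$. For every other
collection, $f(z)\in\cS^{\theta'}$ with $\theta'<\theta$.
\end{lem}

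\begin{proof}
A point $z$ consists of a $P^-$-bundle lifting $\cF'_M$ and a section of the
associated form of $\GUb$ lifting $\beta$. Where $\beta$ is an isomorphism,
\eqref{cell} says that such a section is the same as a splitting of the
$P^-$-bundle. So the bundle is obtained from the split one by regluing with
elements $u_v$ at the remaining points. At such a point the section is $u_vm_vU$,
and it must be integral. At all other points, integrality of $u_vm_vU$ forces
$u_v$ to be trivial, again by \eqref{cell}. This proves the first three
assertions.

Now let $u\in U^-(\cK)$, and write $u=g\,\mu(u)\,u'$ with $g\in G(\cO)$ and
$u'\in U(\cK)$. Then $gU=u\,\mu(u)^{-1}U$, so
\begin{equation}\label{muinv}
\mu(u)^{-1}=\varpi(gU)\quad\text{is integral.}
\end{equation}
If its degree is $0$, then $gU\in(U^-\times M)(\cO)$ by \eqref{cell}, so
$u\in U^-(\cO)$. This proves the last assertion.
\end{proof}

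In particular, over a finite field containing the support of the divisor of $m$,
the number of points of $\pi^{-1}(m)$ depends only on the field and on the list of
nontrivial positions. For fixed $\theta$ there are finitely many such lists. Hence
the fibers of $\pi$ over $\cM^\theta$ have bounded dimension.

\section{Computation of the IC sheaf}\label{computation}

\ssec{}
We need two more statements, which are proved in Sects.~\ref{cones} and~\ref{GK}.
The first is a general property of cones.

\begin{prop}\label{cone}
Let $\pi:Z\to Y$ be an affine morphism of finite type between algebraic stacks
locally of finite type over $k$, with fibers of bounded dimension. Let $s$ be a
section with nowhere dense image. Suppose that the monoid $\Aone$ acts on $Z$ over
$Y$, and that $0$ acts by $s\circ\pi$. Put $A=s^*\IC_Z$. Then, over $k$,
$$\DD A\simeq\pi_!\IC_Z\qquad\text{and}\qquad A\simeq\bigoplus_{n\geq1}A_n\{n\},$$
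where the $A_n$ are perverse and pure of weight $0$.
\end{prop}

The second is an identity between functions on $M(\cK)$. Write $q_\cK$ for the
cardinality of the residue field of $\cK$, and set
$$\varphi=\sum_{n\geq0}q_\cK^{-n}\tr\sL(\Sym^n\uch),\qquad
\psi=\sum_{n\geq0}\tr\sL(\Sym^n\uch).$$
These sums are finite in each degree. Both functions are supported on integral
elements and equal $1$ on $M(\cO)$.

\begin{prop}\label{integral}
For every $m\in M(\cK)$,
$$\sum_{u\in U^-(\cO)\backslash U^-(\cK)}\varphi(\mu(u)m)=\psi(m).$$
\end{prop}

For example, if $G=SL_2$ and $n\geq0$, then $\varphi(t^{n\alpha})=1$ and
$\psi(t^{n\alpha})=q_\cK^n$. The identity counts the elements of $t^{-n}\cO/\cO$.

\ssec{Proof of Theorem~\ref{strong}}
By Proposition~\ref{model}(3), it suffices to show that
$s^*\cI_\cZ\simeq\bigoplus_nC_n\{2n\}$ on each $\cM^\theta$. We use induction on
$\theta$. For $\theta=0$, both sides are the constant sheaf.

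Let $\theta\neq0$. Then $s(\cM^\theta)$ does not meet $f^{-1}(\Bun_P)$, so
Proposition~\ref{cone} applies to $\cZ^\theta\to\cM^\theta$. Put
$$A=s^*\IC_{\cZ^\theta}\simeq\bigoplus_{n\geq1}A_n\{n\},\qquad
E=\bigoplus_{n\geq1}E_n\{n\}.$$
We must show that $A\simeq E$. With $D=b+d(\theta)$, we have
\begin{align*}
A\{-D\}&=s^*\cI_\cZ, & (\DD A)\{-D\}&=\pi_!\cI_\cZ,\\
E\{-D\}&=\textstyle\bigoplus_nC_n\{2n\}, & (\DD E)\{-D\}&=\textstyle\bigoplus_nC_n.
\end{align*}

\smallskip\noindent\emph{Step 1: traces.}
Let $m\in\cM^\theta(k')$. By Lemma~\ref{Cn}(1), the stalks of the two complexes in
the second row are tensor products over the geometric points of the divisor of
$m$. Frobenius cyclically permutes the factors above each closed point $v$. So
their traces at $m$ are $\prod_v\varphi_v(m_v)$ and $\prod_v\psi_v(m_v)$, where
$\varphi_v,\psi_v$ are the functions attached to $\cK_v$.

Likewise, by induction, the trace of $\cI_{\BunPbw}$ at a point of $\cS^{\theta'}$
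with $\theta'<\theta$ is the product of the values of the $\varphi_v$ at its
positions. The trace formula, Proposition~\ref{model}(2), Lemma~\ref{fiber} and
Proposition~\ref{integral} now give
\begin{align*}
\tr(\pi_!\cI_\cZ)(m)-\tr(s^*\cI_\cZ)(m)
&=\sum_{z\in\pi^{-1}(m)(k'),\ z\neq s(m)}\tr(\cI_{\BunPbw})(f(z))\\
&=\sum_{(u_v)\neq1}\ \prod_v\varphi_v(\mu(u_v)m_v)\\
&=\prod_v\psi_v(m_v)-\prod_v\varphi_v(m_v).
\end{align*}
In other words, for every $k'$,
\begin{equation}\label{key}
\tr(A)-\tr(E)=\tr(\DD A)-\tr(\DD E).
\end{equation}

\smallskip\noindent\emph{Step 2: weights.}
Fix a connected component of $\Bun_M$, and let $W$ be a non-empty quasi-compact
open substack of it. On a scheme of finite type, the trace functions over all $k'$
determine a class in the Grothendieck group of perverse sheaves
\cite[Th\'eor\`eme 1.1.2]{Lau}. The same holds on $\cM^\theta|_W$. Indeed, level
structures present this stack as the quotient of a scheme by a connected group,
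and pullback to that scheme is fully faithful on perverse sheaves and preserves
simple objects. So over $W$ equation \eqref{key} becomes
$$\sum_{n\geq1}(-1)^n\big([A_n]-[E_n]\big)(\tfrac n2)
=\sum_{n\geq1}(-1)^n\big([\DD A_n]-[E_n]\big)(-\tfrac n2).$$
The $n$-th term has weight $-n$ on the left and weight $n$ on the right. Therefore
every term vanishes, and $[A_n]=[E_n]$.

\smallskip\noindent\emph{Step 3: supports.}
A pure perverse sheaf over $k$ is uniquely the direct sum of an intermediate
extension from a given open subset and a sheaf supported on the complement
\cite[Corollaire 5.3.11]{BBD}. By Step 2 and Lemma~\ref{Cn}(2), the constituents
of $A_n$ over $W$ have pairwise distinct supports. Hence they are direct summands,
and $A_n\simeq E_n$ over $W$.

This holds for every $W$, and all the supports dominate the chosen component of
$\Bun_M$. So, over that component, both $A_n$ and $E_n$ are the intermediate
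extensions of their restrictions to any one $W$. Thus $A_n\simeq E_n$ on all of
$\cM^\theta$, and $A\simeq E$. \qed

\medskip\noindent\emph{Remark.}
Dualizing gives $s^!\IC_{\cZ^\theta}\simeq\bigoplus_nE_n\{-n\}$. This is
\cite[Theorem 4.5]{BFGM} with the background $M$-bundle allowed to vary.

\section{Cones}\label{cones}

\ssec{}
We prove Proposition~\ref{cone} from two general theorems.

The \emph{contraction principle} \cite{Sp,Br} says that, in the situation of the
proposition, the natural maps $\pi_*K\to s^*K$ and $s^!K\to\pi_!K$ are
isomorphisms for every $\Gm$-equivariant complex $K$. For $K=\IC_Z$ it gives the
first assertion.

The \emph{relative hard Lefschetz theorem} \cite[Th\'eor\`eme 5.4.10]{BBD} concerns
the direct image $R$ of a pure perverse sheaf under a projective morphism. It says
that a relatively ample class $\lambda$ induces isomorphisms
$\lambda^n:h^{-n}R\to h^nR(n)$. By a formal argument of Deligne \cite{De}, a
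bounded complex with such an operator is isomorphic to $\bigoplus h^nR[-n]$. This
argument takes place in the derived category over $k$.

\ssec{}
Write $Z=\on{Spec}_Y{\mathcal A}$. The action makes ${\mathcal A}$ a
non-negatively graded algebra with ${\mathcal A}_0=\cO_Y$. Let
$j:Z^\times\to Z$ be the complement of $s(Y)$, and consider
$$p:Q=[Z^\times/\Gm]\to Y,\qquad R=p_*\IC_Q.$$
Let $\lambda$ be the Chern class of the $\Gm$-torsor $Z^\times\to Q$.

The map $p$ factors through the coarse space $\on{Proj}{\mathcal A}$. The map from
$Q$ to the coarse space has the local form $[V/\mu_N]\to V/\mu_N$, so it sends
$\IC_Q$ to the IC sheaf. Locally on $Y$, a nonzero multiple of $\lambda$ comes from
a relatively ample line bundle. Hence $R$ is pure of weight $0$ and satisfies hard
Lefschetz with respect to $\lambda$. It is bounded, by the hypothesis on the
fibers. Therefore $R\simeq\bigoplus h^nR[-n]$ over $k$.

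Put $K=s^*j_*j^*\IC_Z$. By the construction of the intermediate extension,
$A=\tau_{<0}K$. By the contraction principle, $K=\pi_*j_*j^*\IC_Z$. Since
$j^*\IC_Z$ is the pullback of $\IC_Q\{1\}$, the Gysin triangle of $Z^\times\to Q$
gives a triangle
$$R\{-1\}\overset{\lambda}\longrightarrow R\{1\}\longrightarrow K\longrightarrow.$$
For $n\geq1$, hard Lefschetz shows that $\lambda$ is injective on $h^{-n}R$, and
that its image in $h^{1-n}R$ is complementary to the primitive part
$\Pi_n\subset h^{1-n}R$. Using the splitting of $R$, we obtain a map
$$\bigoplus_{n\geq1}\Pi_n[n](\tfrac12)\longrightarrow R\{1\}\longrightarrow K$$
which is an isomorphism on perverse cohomology in all negative degrees. It
identifies its source with $\tau_{<0}K=A$. Since $\Pi_n$ is pure of weight $1-n$,
we may take $A_n=\Pi_n(\frac{1-n}2)$. \qed

\section{The Gindikin--Karpelevich formula}\label{GK}

\ssec{}
It remains to prove Proposition~\ref{integral}. We write $q$ for $q_\cK$ and
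identify $\Ql$ with ${\mathbb C}$. Haar measures give volume $1$ to $\cO$-points.
View $\chi\in\check T({\mathbb C})$ as the unramified character
$t^\nu\mapsto\nu(\chi)$ of $T(\cK)$. Let $\omega_\chi$ be the function on $G(\cK)$
defined by
$$\omega_\chi(xg)=(\chi\delta_B^{1/2})(x),\qquad x\in B(\cK),\ g\in G(\cO),$$
where $\delta_B(t^\nu)=q^{-\langle\nu,2\check\rho_G\rangle}$. The formula of
Gindikin and Karpelevich, in the form due to Langlands \cite{Lan}, is the
following. We recall its proof for completeness.

\begin{lem}\label{GKlem}
If $|\alpha(\chi)|<1$ for all coroots $\alpha$ of $U$, then
$$\int_{U^-(\cK)}\omega_\chi(u)\,du=\prod_\alpha\frac{1-q^{-1}\alpha(\chi)}{1-\alpha(\chi)},$$
where the product is over these coroots. The integral converges absolutely.
\end{lem}

\begin{proof}
For $w$ in the Weyl group, let $N_w$ be the product of the root subgroups
$N_{-\check\alpha}$ with $\check\alpha>0$ and $w\check\alpha<0$. The group $U^-$ is
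of this form. We prove the analogous formula for all $N_w$ by induction on the
length of $w$. The computation applied to $|\chi|$ gives absolute convergence.

Let $\check\alpha$ be a simple root with $w\check\alpha<0$, and lift its reflection
to $r\in G(\cO)$. Then $N_w=N_{-\check\alpha}\cdot rN_{wr}r^{-1}$. The function
$$g\mapsto\int_{N_{-\check\alpha}(\cK)}\omega_\chi(urg)\,du$$
is right $G(\cO)$-invariant. A change of variables shows that it transforms under
$B(\cK)$ on the left as $\omega_{r\chi}$ does. So it equals $c\,\omega_{r\chi}$,
where $c$ is its value at $1$.

To find $c$, compute in $SL_2$. The elements $u$ with a pole of order $n\geq1$
have volume $q^n(1-q^{-1})$, and on them $\omega_\chi=q^{-n}\alpha(\chi)^n$. Hence
$$c=1+(1-q^{-1})\sum_{n\geq1}\alpha(\chi)^n=\frac{1-q^{-1}\alpha(\chi)}{1-\alpha(\chi)}.$$
The integral for $(w,\chi)$ is $c$ times the integral for $(wr,r\chi)$, which
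completes the induction.
\end{proof}

\ssec{Proof of Proposition~\ref{integral}}
For a compactly supported $M(\cO)$-bi-invariant function $\phi$ on $M(\cK)$, put
$$\widehat\phi(\chi)=\int_{M(\cK)}\phi(m)\,\omega_\chi(m)\,dm.$$
This is the classical Satake transform, for $M$, of the function
$q^{-d(\deg m)/2}\phi(m)$. So $\phi\mapsto\widehat\phi$ is injective and turns
convolution into multiplication. The Satake transform of the trace function of
$\Loc(V)$ is the character of $V$, up to the parity sign \cite[Sect.~5.6]{Zh}. The
shift in the definition of $\sL$ cancels both the sign and the power of $q$, so
the transform of $\tr\sL(V)$ is exactly the character of $V$.

We extend the transform, degree by degree, to bi-invariant functions supported on
integral elements. It then takes values in formal series graded by $\Lpos$, and
$$\widehat\varphi=\det(1-q^{-1}\chi\,|\,\uch)^{-1},\qquad
\widehat\psi=\det(1-\chi\,|\,\uch)^{-1}.$$

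Let $\xi(m)\,dm$ be the image of the Haar measure of $U^-(\cK)$ under the map
$u\mapsto\mu(u)^{-1}\in M(\cK)/M(\cO)$. It is also left $M(\cO)$-invariant, since
$M(\cO)$ acts on $U^-(\cK)$ by conjugation. By \eqref{muinv}, it is supported on
integral elements. We have $\omega_\chi(\mu(u)^{-1})=\omega_\chi(u^{-1})$. So
Lemma~\ref{GKlem} shows that $\xi$ takes finite values and that
$$\widehat\xi=\frac{\det(1-q^{-1}\chi\,|\,\uch)}{\det(1-\chi\,|\,\uch)}.$$
This holds first in the domain of convergence. It then holds degree by degree, by
decomposing both sides under the maximal compact subgroup of $Z(\check M)$.

Thus $\widehat\xi\,\widehat\varphi=\widehat\psi$, and so $\xi*\varphi=\psi$. By the
definition of $\xi$,
$$(\xi*\varphi)(m)=\int_{U^-(\cK)}\varphi(\mu(u)m)\,du,$$
which is the sum in the proposition. \qed

\begin{thebibliography}{FFKM}

\bibitem[ABS]{ABS} H.~Azad, M.~Barry and G.~Seitz, \emph{On the structure of
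parabolic subgroups}, Comm. Algebra 18 (1990).

\bibitem[ADR]{ADR} P.~Achar, G.~Dhillon and S.~Riche, \emph{Modular intersection
cohomology of Drinfeld's compactifications}, arXiv:2505.17953.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c,
\emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8
(2002), 381--418; erratum, 10 (2004), 429--430; arXiv:math/0012129.

\bibitem[BFK]{BFK} A.~Braverman, M.~Finkelberg and D.~Kazhdan, \emph{Affine
Gindikin--Karpelevich formula via Uhlenbeck spaces}, arXiv:0912.5132.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series},
Invent. Math. 150 (2002), 287--384.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection
cohomology}, Transform. Groups 8 (2003), 209--216.

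\bibitem[CHL]{CHL} M.~de Cataldo, T.~Haines and L.~Li, \emph{Frobenius
semisimplicity for convolution morphisms}, Math. Z. 289 (2018), 119--169.

\bibitem[De]{De} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie
d\'eriv\'ee}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[DL]{DL} G.~Dhillon and S.~Lysenko, \emph{Semi-infinite parabolic IC-sheaf
II: the Ran space version}, arXiv:2508.01527.

\bibitem[FFKM]{FFKM} B.~Feigin, M.~Finkelberg, A.~Kuznetsov and I.~Mirkovi\'c,
\emph{Semiinfinite flags II. Local and global intersection cohomology of
quasimaps' spaces}, arXiv:alg-geom/9711009.

\bibitem[FH]{FH} J.~F{\ae}rgeman and A.~Hayash, \emph{Parabolic geometric
Eisenstein series and constant term functors}, arXiv:2507.13930.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{The semi-infinite intersection cohomology
sheaf II: the Ran space version}, arXiv:1708.07205.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and
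Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980), 185--203.

\bibitem[Laf]{Laf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et
param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018), Sect.~1.

\bibitem[Lan]{Lan} R.~Langlands, \emph{Euler products}, Yale University Press,
1971.

\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[LO]{LO} Y.~Laszlo and M.~Olsson, \emph{The six operations for sheaves on
Artin stacks I, II}, Publ. Math. IH\'ES 107 (2008); \emph{Perverse t-structure on
Artin stacks}, Math. Z. 261 (2009).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality
and representations of algebraic groups over commutative rings}, Ann. of Math. 166
(2007), 95--143.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{A purity result for fixed point varieties
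in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

\bibitem[SW]{SW} Y.~Sakellaridis and J.~Wang, \emph{Intersection complexes and
unramified $L$-factors}, J. Amer. Math. Soc. 35 (2022).

\bibitem[W1]{W1} J.~Wang, \emph{On the reductive monoid associated to a parabolic
subgroup}, arXiv:1602.07233.

\bibitem[W2]{W2} J.~Wang, \emph{On an invariant bilinear form on the space of
automorphic forms via asymptotics}, arXiv:1609.00400.

\bibitem[Zh]{Zh} X.~Zhu, \emph{An introduction to affine Grassmannians and the
geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017).

\end{thebibliography}

\end{document}
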